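\documentclass[11pt]{article}
\usepackage[totalwidth=14.5cm,totalheight=21.5cm]{geometry}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\smallQED}{\hfill{\tiny($\Box$)}\medskip}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\mc}{mc}
\DeclareMathOperator{\hp}{hp}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title{Approximation Bounds for Maximum Weight Cuts of Graphs with Bounded Degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}
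\maketitle

\begin{abstract}
The Goemans--Williamson constant $\alpha\approx 0.878$ is the best approximation ratio for the maximum weight cut of a general graph. In this paper, we determine, up to a factor of $O(\log d)$, by how much $\alpha$ can be exceeded on graphs of maximum degree at most $d$. We give an algorithm with ratio $\alpha+\Omega(1/(d\log d))$, which improves the ratio $\alpha+\Omega(1/(d^2\log d))$ of Hsieh and Kothari (ICALP 2023) and also applies to weighted graphs of arboricity at most $d$. We show that the ratio $\alpha+250/d$ cannot be achieved if the Unique Games Conjecture holds and $\mathrm{NP}\not\subseteq\mathrm{BPP}$. This improves the bound $\alpha+O(1/\sqrt d)$ given by a reduction of Trevisan (STOC 2001). We state a conjecture on the remaining factor.
\end{abstract}

\section{Introduction}

All graphs in this paper are finite and simple. A \emph{weighted} graph $G=(V,E,w)$ carries a non-negative weight $w(e)$ on each edge, and $w(G)$ is the sum of these weights. We identify a \emph{cut} with a vector $x\in\{-1,1\}^V$. Its weight is the total weight of the edges $uv$ with $x_u\ne x_v$, and $\mc(G)$ is the maximum weight of a cut. A randomized algorithm has \emph{ratio} $\beta$ on a class of graphs if it runs in polynomial time and returns, for each $G$ in the class, a cut of expected weight at least $\beta\mc(G)$.

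Goemans and Williamson \cite{GW} obtained the ratio
\[
\alpha=\min_{-1\le\rho<1}\frac{2\arccos\rho}{\pi(1-\rho)}\approx 0.878
\]
by cutting the vectors of a semidefinite relaxation with a random hyperplane. By the results of \cite{KKMO,MOO}, every larger ratio is NP-hard if the Unique Games Conjecture (UGC) of Khot \cite{Khot} is true. A recent preprint \cite{OAI} proves this hardness without the conjecture.

Bounded degrees make the problem easier. For unweighted graphs of maximum degree at most $d$, Feige, Karpinski and Langberg \cite{FKL} obtained the ratio $\alpha+\Omega(1/d^4)$, and Flor\'en \cite{Floren} improved it to $\alpha+\Omega(1/d^3)$. Hsieh and Kothari then proved the following.

\begin{theorem}\label{thm:HK}\cite{HK}
There is an algorithm with ratio $\alpha+\Omega(1/(d^2\log d))$ on weighted graphs of maximum degree at most $d$.
\end{theorem}

In the other direction, a degree reduction of Trevisan, applied to the hard instances of \cite{KKMO}, gives the next bound.

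\begin{theorem}\label{thm:Tre}\cite{KKMO,MOO,Trevisan}
There is a constant $C$ such that, if UGC holds and $\mathrm{NP}\not\subseteq\mathrm{BPP}$, no algorithm has ratio $\alpha+C/\sqrt d$ on graphs of maximum degree at most $d$.
\end{theorem}

We know of no better bounds for large $d$. They leave the following problem open.

\begin{problem}\label{prob}
Find the exponent $\kappa\in[1/2,2]$ for which the best ratio on graphs of maximum degree at most $d$ is $\alpha+d^{-\kappa+o(1)}$.
\end{problem}

We show that $\kappa=1$, under the hypotheses of Theorem \ref{thm:Tre}. Thus neither of the two known exponents is the right one.

Our algorithm has some resemblance to the method that Gerke, Gutin, Yeo and Zhou \cite{GGYZ}, building on Gutin and Yeo \cite{GY}, used for the corresponding extremal problem (see \cite{GGYZ2} for its sharp solution). They improve the uniformly random cut by giving each edge of a matching, or each bipartite block, a coin of its own. The edges inside the blocks gain, and the other edges lose nothing. Vizing's theorem turns this into a gain of order $w(G)/d$, and complementary bounds are merged by a convex combination.

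We work with the hyperplane cut in place of the uniform cut. Fresh coins would destroy the correlations on which the hyperplane cut relies. We therefore build the coin of an edge from the hyperplane itself, as a polynomial of degree $O(\log d)$, and use it to shift the threshold of an endpoint. In Section \ref{sec:generic}, we prove a generic lower bound for such shifted cuts. In Section \ref{sec:alg}, we deduce our first main result.

\begin{theorem}\label{thm:alg}
There is a constant $c>0$ such that, for every $d\ge2$, some algorithm has ratio $\alpha+c/(d\log d)$ on weighted graphs that have an orientation with all out-degrees at most $d$. In particular, this ratio is achieved on weighted graphs of maximum degree, degeneracy or arboricity at most $d$.
\end{theorem}

Adding triangle inequalities and moving the vertices close to the hyperplane are ideas of \cite{FKL}. The use of high powers of the correlations around a vertex is from \cite{HK}. In those papers the strip of movable vertices has a fixed width, and the gain is governed by the first absolute moment of a local imbalance. Here the width is random, and the gain is governed by the second moment.

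In Section \ref{sec:hard}, we prove our second main result.

\begin{theorem}\label{thm:hard}
Let $d\ge 2$. If UGC holds and $\mathrm{NP}\not\subseteq\mathrm{BPP}$, then no algorithm has ratio $\alpha+250/d$ on unweighted graphs of maximum degree at most $d$.
\end{theorem}

As in \cite{Trevisan}, we replace each vertex by many copies and sample the edges. The new point is that a cut which splits the copies must pay for its entropy. We prove this by moving all undecided vertices as a single block. The argument uses the structure of the instances of \cite{KKMO}, so we keep UGC as a hypothesis. A factor of order $\log d$ remains between Theorems \ref{thm:alg} and \ref{thm:hard}; see Conjecture \ref{conj}.

For a vertex $v$, let $N(v)$ be its set of neighbours and let $W_v=\sum_{u\in N(v)}w(uv)$. Vertices with $W_v=0$ are omitted from sums in which we divide by $W_v$. Logarithms are natural, and implicit constants are absolute. As usual, we ignore the negligible errors caused by solving a semidefinite program and sampling Gaussians with finite precision.

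\section{A generic lower bound for shifted hyperplane cuts}\label{sec:generic}

For comparison, we recall the following bound.

\begin{lemma}\label{lem:GGYZ}\cite{GGYZ,GY}
If $M$ is a matching in a weighted graph $G$, then $G$ has a cut of weight at least $w(G)/2+w(M)/2$.
\end{lemma}

The first term is the expected weight of the uniform cut, and the second comes from the coins of the edges of $M$. Lemma \ref{lem:shift} will play the same role for the hyperplane cut.

Throughout this section, each vertex $v$ has a unit vector $\mathbf v$. We write $\rho_{uv}=\langle\mathbf u,\mathbf v\rangle$ and assume that
\begin{equation}\label{eq:34}
|\rho_{uv}|\le 3/4\qquad\text{for every edge }uv.
\end{equation}
Let $\mathbf g$ be a standard Gaussian vector and let $z_v=\langle\mathbf g,\mathbf v\rangle$. The \emph{hyperplane cut} is given by $x_v=\sgn z_v$. For any unit vectors, its expected weight is \cite{GW}
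\[
\hp(G)=\sum_{uv\in E}w(uv)\frac{\arccos\rho_{uv}}{\pi}.
\]
For $u\in N(v)$, put
\[
z_{u|v}=\frac{z_u-\rho_{uv}z_v}{\sqrt{1-\rho_{uv}^2}},\qquad
X_v=\sum_{u\in N(v)}w(uv)\sgn z_{u|v}.
\]
Each $z_{u|v}$ is a standard Gaussian, and the family $(z_{u|v})_{u\in N(v)}$ is independent of $z_v$.

Let $h_0,h_1,\dots$ be the orthonormal Hermite polynomials. We need three standard facts (see \cite{Janson,OD}). First, if $Z,Z'$ are jointly Gaussian with mean 0, variance 1 and correlation $\gamma$, then $\E h_l(Z)h_{l'}(Z')$ equals $\gamma^l$ for $l=l'$ and 0 otherwise. Second, Mehler's formula gives
\begin{equation}\label{eq:mehler}
\sum_{l\ge0}s^lh_l(z)^2=\frac{1}{\sqrt{1-s^2}}\exp\Big(\frac{sz^2}{1+s}\Big)\qquad(0\le s<1).
\end{equation}
Third, the expansion $\sgn=\sum_l a_lh_l$ satisfies $\sum_la_l^2\gamma^l=\frac2\pi\arcsin\gamma$. Hence $a_l=0$ for even $l$, and $a_l^2=\Theta(l^{-3/2})$ for odd $l$.

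\begin{lemma}\label{lem:ball}
Let $t$ be a polynomial in $\mathbf g$ of degree at most $D$, where $D\ge1$. Let $Z$ be a linear form in $\mathbf g$ of variance 1. Then
\[
\E\big[\,|t|\,\mathbf 1\{|Z|\le3|t|\}\big]\le24\sqrt D\;\E t^2 .
\]
\end{lemma}

\begin{proof}
By conditioning on the component of $\mathbf g$ that is independent of $Z$, we may assume that $t=q(Z)$ for a polynomial $q$ of degree at most $D$. Take $s=D/(D+1)$ in \eqref{eq:mehler}. Since $s^D\ge1/e$ and $1-s^2\ge 1/(D+1)$, for $|z|\le1$ we have
\[
\sum_{l\le D}h_l(z)^2\le e^{3/2}\sqrt{D+1}\le7\sqrt D.
\]
By the Cauchy--Schwarz inequality, $|q(z)|\le K$ for $|z|\le1$, where $K^2=7\sqrt D\,\E t^2$. So the event $|Z|\le1$ contributes at most $K\,\Prob(|Z|\le3K)\le3K^2$. If $1<|Z|\le3|t|$, then $|t|\le3t^2$, so the event $|Z|>1$ contributes at most $3\E t^2$. Adding the two contributions proves the lemma.
\end{proof}

\begin{lemma}\label{lem:shift}
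Let $D\ge1$. For each vertex $v$, let $t_v$ be a polynomial of degree at most $D$ in the variables $z_{u|v}$, $u\in N(v)$. Then the cut $x'_v=\sgn(z_v-t_v)$ has expected weight at least
\[
\hp(G)+\sum_{v\in V}\Big(\frac{\E[t_vX_v]}{\sqrt{2\pi}}-81\sqrt D\,W_v\,\E t_v^2\Big).
\]
\end{lemma}

\begin{proof}
We ignore events of probability zero. Let $y_v=(x_v-x'_v)/2$. Then $y_v=\sgn t_v$ if $z_v$ lies between 0 and $t_v$, and $y_v=0$ otherwise. For each edge $uv$,
\begin{equation}\label{eq:expand}
\frac{1-x'_ux'_v}{2}=\frac{1-x_ux_v}{2}+y_vx_u+y_ux_v-2y_uy_v .
\end{equation}
Let $B_{u|v}$ be the event that $|z_v|\le|t_v|$ and $|z_{u|v}|\le3|t_v|$. Since $z_v$ is independent of $(t_v,z_{u|v})$, Lemma \ref{lem:ball} gives
\begin{equation}\label{eq:B}
\Prob(B_{u|v})\le\frac{2}{\sqrt{2\pi}}\,\E\big[\,|t_v|\,\mathbf 1\{|z_{u|v}|\le3|t_v|\}\big]\le20\sqrt D\,\E t_v^2 .
\end{equation}

Suppose that $y_uy_v\ne0$ and $|t_u|\le|t_v|$. Then $|z_u|,|z_v|\le|t_v|$, and \eqref{eq:34} gives $|z_{u|v}|\le\sqrt7\,|t_v|$. Hence $B_{u|v}$ occurs. By symmetry,
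\begin{equation}\label{eq:yy}
\E|y_uy_v|\le\Prob(B_{u|v})+\Prob(B_{v|u}).
\end{equation}

Suppose next that $y_v\ne0$ and $x_u\ne\sgn z_{u|v}$. Since $z_u=\rho_{uv}z_v+\sqrt{1-\rho_{uv}^2}\,z_{u|v}$, we have $\sqrt{1-\rho_{uv}^2}\,|z_{u|v}|\le|\rho_{uv}z_v|$. So $B_{u|v}$ occurs again. Therefore
\begin{equation}\label{eq:yx}
\sum_{u\in N(v)}w(uv)\,\E[y_vx_u]\ge\E[y_vX_v]-2\sum_{u\in N(v)}w(uv)\,\Prob(B_{u|v}).
\end{equation}

Finally, let $\Phi$ be the standard Gaussian distribution function. Given all $z_{u|v}$ with $u\in N(v)$, the expectation of $y_v$ is $\Phi(t_v)-1/2$. This differs from $t_v/\sqrt{2\pi}$ by at most $t_v^2$. As $|X_v|\le W_v$, we obtain
\begin{equation}\label{eq:yX}
\E[y_vX_v]\ge\frac{\E[t_vX_v]}{\sqrt{2\pi}}-W_v\,\E t_v^2 .
\end{equation}
Multiply \eqref{eq:expand} by $w(uv)$, sum over the edges and take expectations. By \eqref{eq:yy} and \eqref{eq:yx}, each term $w(uv)\Prob(B_{u|v})$ is subtracted four times. The result now follows from \eqref{eq:B} and \eqref{eq:yX}.
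\end{proof}

For $u,u'\in N(v)$, let $\gamma^v_{uu'}=\E[z_{u|v}z_{u'|v}]$, and put
\[
Q_l(v)=\sum_{u,u'\in N(v)}w(uv)w(u'v)(\gamma^v_{uu'})^l
=\E\Big(\sum_{u\in N(v)}w(uv)h_l(z_{u|v})\Big)^2\ge0.
\]

\begin{corollary}\label{cor:Q}
For every integer $D\ge1$, one can sample, in time polynomial in $D$ and the size of $G$, a cut of expected weight at least
\[
\hp(G)+\frac{1}{2100\sqrt D}\sum_{l\le D}a_l^2\sum_{v\in V}\frac{Q_l(v)}{W_v}.
\]
\end{corollary}

\begin{proof}
Let $p=\sum_{l\le D}a_lh_l$. We call $p(z_{u|v})$ the \emph{coin} of the edge $uv$ at $v$, and put $Y_v=\sum_{u\in N(v)}w(uv)p(z_{u|v})$. By the orthogonality of Hermite polynomials,
\[
\E[X_vY_v]=\E Y_v^2=\sum_{l\le D}a_l^2Q_l(v).
\]
Apply Lemma \ref{lem:shift} with $t_v=\eta Y_v/W_v$, where $\eta=1/(162\sqrt{2\pi D})$, and with $t_v=0$ if $W_v=0$. The term of $v$ equals
\[
\Big(\frac{\eta}{\sqrt{2\pi}}-81\sqrt D\,\eta^2\Big)\frac{\E Y_v^2}{W_v}=\frac{1}{648\pi\sqrt D}\cdot\frac{\E Y_v^2}{W_v},
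\]
and $648\pi<2100$.
\end{proof}

\begin{remark}
Let $G$ be unweighted and $d$-regular, and let the vectors be pairwise orthogonal, so that the hyperplane cut is the uniform cut. With $D=1$, Corollary \ref{cor:Q} gives a gain of order $w(G)/d$, as Lemma \ref{lem:GGYZ} and Vizing's theorem do. However, we can no longer select one matching. If $t_v=\eta z_u$, where $u$ is the partner of $v$ in a matching, then the term of $v$ in Lemma \ref{lem:shift} is $\eta/\pi-81d\eta^2=O(1/d)$. If $t_v$ is the average of these shifts over all $d$ edges at $v$, then the term is $\eta/\pi-81\eta^2$. Averaging the coins before rounding preserves the gain and divides the loss by $d$.
\end{remark}

\section{The lower bound for Problem \ref{prob}}\label{sec:alg}

In this section, we prove Theorem \ref{thm:alg}. For $F\subseteq E$, let $S(F)=\sum_{uv\in F}w(uv)(1-\rho_{uv})/2$. We use the semidefinite program that maximizes $S(E)$ over all unit vectors satisfying the \emph{triangle inequalities}
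\begin{equation}\label{eq:tri}
\rho_{uv}+\rho_{u'v}+\rho_{uu'}\ge-1\qquad(u,u',v\in V).
\end{equation}
Every cut gives a feasible solution, so the optimum is at least $\mc(G)$.

The minimum that defines $\alpha$ is attained only at $\rho_*\approx-0.689$. We call an edge $uv$ \emph{critical} if $-3/4\le\rho_{uv}\le-3/5$. The function being minimized is continuous and tends to infinity as $\rho\to1$. Hence there is a constant $\delta$ with $0<\delta\le1-\alpha$ such that
\begin{equation}\label{eq:slack}
\frac{\arccos\rho_{uv}}{\pi}\ge(\alpha+\delta)\frac{1-\rho_{uv}}{2}\qquad\text{if $uv$ is not critical.}
\end{equation}

The next lemma is essentially contained in \cite{FKL,HK}. It will ensure that the coins at a vertex cannot cancel each other.

\begin{lemma}\label{lem:gram}
Assume \eqref{eq:tri}. If $uv$ and $u'v$ are critical edges, then $\gamma^v_{uu'}\ge-1/4$.
\end{lemma}

\begin{proof}
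Let $a=-\rho_{uv}$ and $b=-\rho_{u'v}$. By \eqref{eq:tri}, $\rho_{uu'}-ab\ge-(1-a)(1-b)$. Since $a,b\ge3/5$,
\[
\gamma^v_{uu'}=\frac{\rho_{uu'}-ab}{\sqrt{(1-a^2)(1-b^2)}}\ge-\sqrt{\frac{1-a}{1+a}\cdot\frac{1-b}{1+b}}\ge-\frac14 .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:critical}
Assume \eqref{eq:tri}, and suppose that every edge of $G$ is critical. If $G$ has an orientation with all out-degrees at most $d$, where $d\ge 2$, then one can sample in polynomial time a cut of expected weight at least $\hp(G)+\Omega(w(G)/(d\log d))$.
\end{lemma}

\begin{proof}
We may assume that $w(G)>0$. Let $O_v$ be the total weight of the edges directed out of $v$. Then $\sum_vO_v=w(G)$ and $\sum_vW_v=2w(G)$. Two applications of the Cauchy--Schwarz inequality give
\[
\sum_{v}\frac{1}{W_v}\sum_{u\in N(v)}w(uv)^2\ge\frac1d\sum_v\frac{O_v^2}{W_v}\ge\frac{w(G)}{2d}.
\]
Let $L$ be the least integer with $4^L\ge8d$, and let $l\ge L$ be odd. We have $\gamma^v_{uu}=1$, and Lemma \ref{lem:gram} gives $(\gamma^v_{uu'})^l\ge-4^{-l}$. Thus $Q_l(v)\ge\sum_{u\in N(v)}w(uv)^2-4^{-l}W_v^2$, and so
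\[
\sum_v\frac{Q_l(v)}{W_v}\ge\frac{w(G)}{2d}-\frac{2w(G)}{4^{l}}\ge\frac{w(G)}{4d}.
\]
Apply Corollary \ref{cor:Q} with $D=2L$. At least $L/2$ odd integers $l$ lie in $[L,2L]$, and each has $a_l^2=\Omega(L^{-3/2})$. The terms for the other values of $l$ are non-negative. Hence the gain is
\[
\Omega\Big(L^{-1/2}\cdot L\cdot L^{-3/2}\cdot\frac{w(G)}{d}\Big)=\Omega\Big(\frac{w(G)}{d\log d}\Big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:alg}]
Solve the semidefinite program and let $F$ be the set of critical edges. We produce two cuts. The first is the hyperplane cut. By \eqref{eq:slack}, its expected weight is at least
\begin{equation}\label{eq:first}
\alpha S(F)+(\alpha+\delta)S(E\setminus F).
\end{equation}
The second is obtained by applying Lemma \ref{lem:critical} to the subgraph $(V,F)$, which inherits the orientation. Weights are non-negative and $w(F)\ge S(F)$. So the expected weight of this cut in $G$ is at least
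\begin{equation}\label{eq:second}
(\alpha+\varepsilon)S(F)
\end{equation}
for some $\varepsilon\le1$ with $\varepsilon=\Omega(1/(d\log d))$.

Return the first cut with probability $1-\delta/2$ and the second with probability $\delta/2$. Since $\alpha+\delta\le1$, the corresponding convex combination of \eqref{eq:first} and \eqref{eq:second} is at least
\[
\Big(\alpha+\frac{\delta\varepsilon}{2}\Big)S(F)+\Big(\alpha+\frac\delta2\Big)S(E\setminus F)\ge\Big(\alpha+\frac{\delta\varepsilon}{2}\Big)\mc(G).
\]
For the last assertion of the theorem, note that a graph of maximum degree at most $d$ is $d$-degenerate, a $d$-degenerate graph is a union of $d$ forests, and a forest has an orientation with all out-degrees at most 1.
\end{proof}

\begin{remark}
One might hope to remove the logarithm by a better choice of the shifts. Lemmas \ref{lem:shift} and \ref{lem:gram} do not suffice for this. Let $v$ have $d=5^k$ edges of weight 1, indexed by $\{1,\dots,5\}^k$. Let $\gamma^v_{uu'}=(-1/4)^j$, where $j$ is the Hamming distance between $u$ and $u'$. This is a tensor power of the Gram matrix of a regular simplex, and its entries are at least $-1/4$. For odd $l$ we have $Q_l(v)=d(1-4^{1-l})^k$. Hence $\E X_v^2=\sum_la_l^2Q_l(v)=o(d)$ as $k\to\infty$. For every $t_v$, the term of $v$ in Lemma \ref{lem:shift} is at most $\E X_v^2/d=o(1)$.
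\end{remark}

This example suggests that Theorem \ref{thm:hard} can be improved slightly.

\begin{conjecture}\label{conj}
Under the hypotheses of Theorem \ref{thm:hard}, for every $\varepsilon>0$ and all sufficiently large $d$, no algorithm has ratio $\alpha+\varepsilon/d$ on graphs of maximum degree at most $d$.
\end{conjecture}

\section{The upper bound for Problem \ref{prob}}\label{sec:hard}

In this section, we prove Theorem \ref{thm:hard}. We first strengthen the soundness of the reduction of \cite{KKMO}, and then reduce the degrees.

\subsection{Fractional cuts of the long code instances}

A \emph{unique game} with $R$ labels consists of a bipartite multigraph, with parts $A,B$, edge set $\mathcal E$ and no isolated vertices, and a permutation $\sigma_e$ of $[R]$ for each edge $e$. A labelling $\ell:A\cup B\to[R]$ satisfies $e=ab$ if $\ell(b)=\sigma_e(\ell(a))$. The \emph{value} of the game is the largest fraction of edges satisfied by a labelling. UGC states that for every $\eta>0$ there is an $R$ for which it is NP-hard to distinguish value at least $1-\eta$ from value at most $\eta$.

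For $q:\{-1,1\}^R\to\mathbb R$ with Fourier coefficients $\hat q(T)$, put
\[
\Stab_r(q)=\sum_{T\subseteq[R]}r^{|T|}\hat q(T)^2,\qquad
\Inf_i^{\le k}(q)=\sum_{T\ni i,\ |T|\le k}\hat q(T)^2 .
\]
Let $Z,Z'$ be standard Gaussians with correlation $r$. For $\mu\in[0,1]$, choose $\theta\in[0,\infty]$ with $\Prob(|Z|\le\theta)=\mu$, and put $\Gamma_r(\mu)=\E[\sgn(Z+\theta)\sgn(Z'+\theta)]$. We use the Majority is Stablest theorem in the following form.

\begin{theorem}\label{thm:MIS}\cite{MOO}
For all $r\in[0,1)$ and $\varepsilon>0$, there are $\tau>0$ and $k$ such that the following holds for every $R$. If $q:\{-1,1\}^R\to[-1,1]$ has mean $\mu\ge0$ and $\Inf_i^{\le k}(q)\le\tau$ for all $i$, then $\Stab_r(q)\le\Gamma_r(\mu)+\varepsilon$.
\end{theorem}

\begin{lemma}\label{lem:Gamma}
For $r\in[0,1)$ and $\mu\in[0,1]$, we have $\Gamma_r(\mu)-\mu^2\le(1-\mu^2/2)\frac2\pi\arcsin r$.
\end{lemma}

\begin{proof}
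The case $\mu=1$ is trivial. Otherwise, recall that the derivative of a bivariate Gaussian distribution function with respect to the correlation is the density \cite{Plackett}. Since $\Gamma_0(\mu)=\mu^2$, this gives
\[
\Gamma_r(\mu)-\mu^2=\frac2\pi\int_0^r\frac{e^{-\theta^2/(1+s)}}{\sqrt{1-s^2}}\,ds\le e^{-\theta^2/2}\cdot\frac2\pi\arcsin r .
\]
For independent standard Gaussians $Z_1,Z_2$, we have $\mu^2\le\Prob(Z_1^2+Z_2^2\le2\theta^2)=1-e^{-\theta^2}$. Hence $e^{-\theta^2/2}\le\sqrt{1-\mu^2}\le1-\mu^2/2$.
\end{proof}

We now recall the construction of \cite{KKMO}. Fix $r\in[3/5,3/4]$ and put
\[
p_0=\frac{\arccos(-r)}{\pi}=\frac12+\frac{\arcsin r}{\pi},\qquad p_1=\frac{1+r}{2}.
\]
Given a unique game, let $\Omega=B\times\{-1,1\}^R$. For $x\in\{-1,1\}^R$ and $e\in\mathcal E$, define $x^e$ by $x^e_{\sigma_e(i)}=x_i$. Draw a random pair $(\omega,\omega')\in\Omega^2$ as follows.
\begin{itemize}
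\item Choose $a\in A$ with probability proportional to its degree. Choose two edges $e=ab$ and $e'=ab'$ at $a$, independently and uniformly.
\item Choose $x\in\{-1,1\}^R$ uniformly. Obtain $y$ from $x$ by negating each coordinate independently with probability $p_1$.
\item Put $\omega=(b,x^e)$ and $\omega'=(b',y^{e'})$.
\end{itemize}
Both $\omega$ and $\omega'$ have the distribution $\nu(b,x)=\deg(b)/(2^R|\mathcal E|)$.

For $f:\Omega\to[-1,1]$, write $f_b(x)=f(b,x)$ for $b\in B$. For $a\in A$, let $f_a(x)$ be the average of $f_b(x^e)$ over the edges $e=ab$ at $a$. Put
\begin{equation}\label{eq:val}
\val(f)=\E\,\frac{1-f(\omega)f(\omega')}{2}=\frac12-\frac12\,\E_a\Stab_{-r}(f_a).
\end{equation}
Let $H(t)$ be the entropy of a $\{-1,1\}$-valued variable with mean $t$, and let $\HH(f)=\E_{\omega\sim\nu}H(f(\omega))$. The function $H$ is even and concave, and
\begin{equation}\label{eq:H}
H(t)=\int_{|t|}^1\artanh s\,ds\ge(1-|t|)\log2 .
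\end{equation}

Without the entropy term, the next theorem is the result of \cite{KKMO,MOO}. A related refinement of Gaussian noise stability appears in \cite{MN}, but we do not use it.

\begin{theorem}\label{thm:entropy}
For every $\varepsilon>0$ there is an $\eta>0$, depending only on $r$ and $\varepsilon$, such that the following holds for every unique game.
\begin{description}
\item[(i)] If its value is at least $1-\eta$, then $\val(f)\ge p_1-2\varepsilon$ for some $f:\Omega\to\{-1,1\}$.
\item[(ii)] If its value is at most $\eta$, then $\val(f)\le p_0+\varepsilon-\HH(f)^2/10$ for every $f:\Omega\to[-1,1]$.
\end{description}
\end{theorem}

\begin{proof}
Take $\tau$ and $k$ from Theorem \ref{thm:MIS}, and choose $\eta<\min\{\varepsilon,\varepsilon\tau^2/(4k)\}$.

For (i), let $\ell$ be an optimal labelling and put $f_b(x)=x_{\ell(b)}$. With probability at least $1-2\eta$, both $e$ and $e'$ are satisfied. In that case $f(\omega)=x_{\ell(a)}$ and $f(\omega')=y_{\ell(a)}$, and these differ with probability $p_1$.

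For the rest of the proof, assume that the value is at most $\eta$. The first claim is the usual decoding step of \cite{KKMO}.

\begin{claim}\label{cl:decode}
Let $F:\Omega\to\{-1,1\}$. Call $a\in A$ \emph{bad} if $\Inf_i^{\le k}(F_a)>\tau$ for some $i$. Then the random vertex $a$ is bad with probability at most $\varepsilon$.
\end{claim}

\noindent{\bf Proof of Claim \ref{cl:decode}.}
Give each bad $a$ such a label $i$. By convexity, the average of $\Inf^{\le k}_{\sigma_e(i)}(F_b)$ over the edges $e=ab$ at $a$ exceeds $\tau$. These numbers are at most 1, so at least a $\tau/2$ fraction of them are at least $\tau/2$. Each $b$ has at most $2k/\tau$ labels $j$ with $\Inf_j^{\le k}(F_b)\ge\tau/2$. Give $b$ one of them at random, and label all remaining vertices arbitrarily. The expected fraction of satisfied edges is at least $\Prob(a\text{ is bad})\,\tau^2/(4k)$. Since this is at most $\eta$, the claim follows. \smallQED

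Call $f$ \emph{odd} if $f_b(-x)=-f_b(x)$ for all $b$ and $x$. In this case every $f_a$ is odd, and \eqref{eq:val} becomes
\begin{equation}\label{eq:odd}
\val(f)=\frac12+\frac12\,\E_a\Stab_r(f_a).
\end{equation}
In particular, $\val$ is convex on odd functions.

\begin{claim}\label{cl:block}
Let $f:\Omega\to\{-1,0,1\}$ be odd, and let $\mu=\nu(\{f=0\})$. Then $\val(f)\le p_0+\varepsilon-\mu^2/10$.
\end{claim}

\noindent{\bf Proof of Claim \ref{cl:block}.}
Let $\chi$ be the indicator of $\{f=0\}$. Move this set to one side as a block, that is, put $F=f+\chi$. Let $\mu_a$ be the mean of $\chi_a$, so that $\E_a\mu_a=\mu$. Since $f_a$ is odd and $\chi_a$ is even, $F_a$ has mean $\mu_a$ and
\[
\Stab_r(F_a)=\Stab_r(f_a)+\Stab_r(\chi_a)\ge\Stab_r(f_a)+\mu_a^2 .
\]
If $a$ is not bad for $F$, then Theorem \ref{thm:MIS} and Lemma \ref{lem:Gamma} give
\[
\Stab_r(f_a)\le\Big(1-\frac{\mu_a^2}{2}\Big)\frac2\pi\arcsin r+\varepsilon .
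\]
If $a$ is bad, we use $\Stab_r(f_a)\le1$. By \eqref{eq:odd}, Claim \ref{cl:decode} and $\E_a\mu_a^2\ge\mu^2$,
\[
\val(f)\le p_0+\varepsilon-\frac{\arcsin r}{2\pi}\,\mu^2 .
\]
As $r\ge3/5$, we have $\arcsin r\ge0.64>2\pi/10$. \smallQED

Now let $f:\Omega\to[-1,1]$ be arbitrary, and replace each $f_b(x)$ by $(f_b(x)-f_b(-x))/2$. This removes the Fourier coefficients of even degree, so by \eqref{eq:val} it does not decrease $\val(f)$. It does not decrease $\HH(f)$ either, since $H$ is even and concave. We may therefore assume that $f$ is odd.

For $0\le s<1$, let $f^{(s)}=\sgn(f)\mathbf 1\{|f|>s\}$ and $\mu(s)=\nu(\{|f|\le s\})$. Each $f^{(s)}$ is odd, and $f=\int_0^1f^{(s)}ds$. Convexity and Claim \ref{cl:block} give
\[
\val(f)\le p_0+\varepsilon-\frac1{10}\int_0^1\mu(s)^2ds .
\]
By \eqref{eq:H}, $\HH(f)=\int_0^1\mu(s)\artanh s\,ds$. Since $\int_0^1\artanh^2s\,ds=\pi^2/12<1$, the Cauchy--Schwarz inequality gives $\HH(f)^2\le\int_0^1\mu(s)^2ds$. This proves (ii).
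\end{proof}

\subsection{From the long code instances to bounded degrees}

\begin{proof}[Proof of Theorem \ref{thm:hard}]
We may assume that $\alpha+250/d\le1$. Choose a rational $r\in[3/5,3/4]$ so close to $-\rho_*$ that $p_0\le\alpha p_1+1/d$. Take $\eta$ from Theorem \ref{thm:entropy} with $\varepsilon=1/d$, and take $R$ from UGC.

Given a unique game, replace each point $(b,x)\in\Omega$ by a \emph{class} of $N\deg(b)$ vertices. There are $n=2^RN|\mathcal E|$ vertices in total, and the class of $\omega$ has $\nu(\omega)n$ of them. Let $m=dn/4$. We choose $N\ge d^2$, divisible by 4, so that
\begin{equation}\label{eq:N}
(n+1)^{|\Omega|}e^{-n/d}\le\frac1{20},\qquad 2^{|\Omega|}e^{-2m/d^2}\le\frac1{20}.
\end{equation}
Since $|\Omega|\le n/N$, a sufficiently large constant multiple of $|\mathcal E|$ will do.

Draw $m$ pairs of vertices independently. To draw a pair, choose $(\omega,\omega')$ as above, and then choose a uniform vertex in each of the two classes, independently. Each end of a pair is uniform among the $n$ vertices. If a cut has mean $f(\omega)$ on the class of $\omega$ for every $\omega$, then it separates each pair with probability $\val(f)$.

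Delete every pair that is a loop, or has the same ends as another pair, or has an end that lies in more than $d$ pairs. The remaining pairs form a simple graph $G$ of maximum degree at most $d$. The construction takes polynomial time.

\begin{claim}\label{cl:yes}
If the game has value at least $1-\eta$, then $\mc(G)\ge(p_1-63/d)m$ with probability at least $4/5$.
\end{claim}

\noindent{\bf Proof of Claim \ref{cl:yes}.}
Take $f$ from Theorem \ref{thm:entropy}(i) and use it on all vertices of each class. By Hoeffding's inequality and \eqref{eq:N}, this cut separates at least $(p_1-3/d)m$ pairs with probability at least $19/20$.

A given pair is a loop with probability at most $1/N$. It has the same ends as another pair with probability at most $2m/(nN)=d/(2N)$. The number of other pairs containing a given end is dominated by a binomial variable with mean $d/2$. By Chernoff's bound, it is at least $d$ with probability at most $e^{-d/6}$. So the pair is deleted with probability at most
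\[
\frac1N+\frac d{2N}+2e^{-d/6}\le\frac6d .
\]
By Markov's inequality, at most $60m/d$ pairs are deleted with probability at least $9/10$. \smallQED

\begin{claim}\label{cl:no}
If the game has value at most $\eta$, then $\mc(G)\le(p_0+96/d)m$ with probability at least $9/10$.
\end{claim}

\noindent{\bf Proof of Claim \ref{cl:no}.}
It suffices to bound the number $K(x)$ of pairs separated by a cut $x$ before the deletions. Let $f$ record the means of $x$ on the classes. Let $f^*=\sgn f$, with $\sgn0=1$ here, and let $x^*$ be the cut that equals $f^*(\omega)$ on the class of $\omega$. There are only $2^{|\Omega|}$ choices of $f^*$. By Hoeffding's inequality and \eqref{eq:N}, with probability at least $19/20$ all of them satisfy
\begin{equation}\label{eq:coarse}
K(x^*)\le\Big(\val(f^*)+\frac1d\Big)m .
\end{equation}

Fix $x$. The difference $K(x)-K(x^*)$ is a sum of $m$ independent copies of a variable $\xi\in\{-1,0,1\}$ with $\E\xi=\val(f)-\val(f^*)$. The cuts $x$ and $x^*$ differ on a fraction $\E_\nu(1-|f|)/2$ of the vertices. So by \eqref{eq:H},
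\[
\E\xi^2\le\E_\nu(1-|f|)\le2\HH(f).
\]
Let $\lambda=d^{-1/2}$. Since $e^s\le1+s+s^2$ for $|s|\le1$, we have $\E e^{\lambda\xi}\le\exp(\lambda\E\xi+2\lambda^2\HH(f))$. By Markov's inequality,
\begin{equation}\label{eq:fine}
K(x)-K(x^*)\le m\,\E\xi+2\lambda m\HH(f)+\frac n\lambda\Big(\HH(f)+\frac1d\Big)
\end{equation}
fails with probability at most $e^{-n\HH(f)-n/d}$. At most $e^{n\HH(f)}$ cuts have a given $f$, and there are at most $(n+1)^{|\Omega|}$ choices of $f$. By \eqref{eq:N}, with probability at least $19/20$ inequality \eqref{eq:fine} holds for all $x$.

Add \eqref{eq:coarse} and \eqref{eq:fine}, and use $n/m=4/d$. By Theorem \ref{thm:entropy}(ii),
\[
\frac{K(x)}m\le\val(f)+\frac{6\HH(f)}{\sqrt d}+\frac5d
\le p_0+\frac6d+\frac{6\HH(f)}{\sqrt d}-\frac{\HH(f)^2}{10}
\le p_0+\frac{96}d .
\]
The last step uses $6s/\sqrt d-s^2/10\le90/d$, which holds for all real $s$. \smallQED

Suppose that some algorithm has ratio $\alpha+250/d$. If the bound of Claim \ref{cl:yes} holds, then, as $p_1\ge4/5$, the algorithm returns a cut of expected size at least
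\[
\Big(\alpha+\frac{250}d\Big)\Big(p_1-\frac{63}d\Big)m\ge\Big(p_0+\frac{136}d\Big)m .
\]
No cut has more than $m$ edges. Hence one run returns a cut of size greater than $(p_0+96/d)m$ with probability at least $40/d$. Run the algorithm $d$ times, and accept if such a cut is found. By Claims \ref{cl:yes} and \ref{cl:no}, we accept with probability at least $2/3$ if the game has value at least $1-\eta$, and with probability at most $1/10$ if it has value at most $\eta$. By UGC, this implies $\mathrm{NP}\subseteq\mathrm{BPP}$, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{FKL}
U. Feige, M. Karpinski and M. Langberg, Improved approximation of Max-Cut on graphs of bounded degree, J. Algorithms 43 (2002), 201--219.

\bibitem{Floren}
M. Flor\'en, Approximation of Max-Cut on graphs of bounded degree, Master's thesis, KTH Royal Institute of Technology, 2016.

\bibitem{GGYZ}
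S. Gerke, G. Gutin, A. Yeo and Y. Zhou, Lower bounds for maximum weight bisections of graphs with bounded degrees, arXiv preprint, January 2024.

\bibitem{GGYZ2}
S. Gerke, G. Gutin, A. Yeo and Y. Zhou, Sharp lower bounds for weighted bisections of graphs with bounded maximum degree, arXiv:2611.22760, 2026.

\bibitem{GW}
M. X. Goemans and D. P. Williamson, Improved approximation algorithms for maximum cut and satisfiability problems using semidefinite programming, J. ACM 42 (1995), 1115--1145.

\bibitem{GY}
G. Gutin and A. Yeo, Lower bounds for maximum weighted cut, SIAM J. Discrete Math. 37 (2023), 1142--1161.

\bibitem{HK}
J.-T. Hsieh and P. K. Kothari, Approximating Max-Cut on bounded degree graphs: tighter analysis of the FKL algorithm, Proc. ICALP 2023.

\bibitem{Janson}
S. Janson, Gaussian Hilbert Spaces, Cambridge University Press, 1997.

\bibitem{Khot}
S. Khot, On the power of unique 2-prover 1-round games, Proc. STOC 2002, 767--775.

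\bibitem{KKMO}
S. Khot, G. Kindler, E. Mossel and R. O'Donnell, Optimal inapproximability results for MAX-CUT and other 2-variable CSPs?, SIAM J. Comput. 37 (2007), 319--357.

\bibitem{MN}
E. Mossel and J. Neeman, Robust optimality of Gaussian noise stability, J. Eur. Math. Soc. 17 (2015), 433--482.

\bibitem{MOO}
E. Mossel, R. O'Donnell and K. Oleszkiewicz, Noise stability of functions with low influences: invariance and optimality, Ann. of Math. 171 (2010), 295--341.

\bibitem{OD}
R. O'Donnell, Analysis of Boolean Functions, Cambridge University Press, 2014.

\bibitem{OAI}
OpenAI, A direct proof of optimal Max-Cut hardness, preprint, github.com/openai/math, September 2026.

\bibitem{Plackett}
R. L. Plackett, A reduction formula for normal multivariate integrals, Biometrika 41 (1954), 351--360.

\bibitem{Trevisan}
L. Trevisan, Non-approximability results for optimization problems on bounded degree instances, Proc. STOC 2001, 453--461.

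\end{thebibliography}
\end{document}
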